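# Sharp asymptotics of Delaunay ends in the DPW method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raujouan proved that perturbed Delaunay potentials of small weight 8πt give constant mean curvature ends within C|t||z|^α of a Delaunay immersion, on a disc independent of t, for every α<1. We find the optimal exponents. In the given coordinate the optimal exponent is 1. After a holomorphic change of coordinate it is 3/2 in the spherical case and 5/3 in the catenoidal case. After a smooth reparametrisation it is an explicit ratio γ(t) of elliptic integrals, which tends to 2 as t→0. All these exponents are attained. The reparametrised estimates and uniform embeddedness need no normalisation of the frame at t=0 and no regularity in t. We also find the optimal rate for every fixed weight, including all nodoids.

## 1. Introduction

### Setting

We use the conventions of [R1]. A loop X in SL₂(ℂ) on the circle |λ|=1 has an Iwasawa decomposition X = Uni X · Pos X. The first factor is unitary. The second is holomorphic in the unit disc, and upper triangular with positive diagonal at λ=0. We identify ℝ³ with 𝔰𝔲₂, with squared length 4 det, and put Sym F = i(∂_λF)F⁻¹ at λ=1. Matrix norms are operator norms, and E₁₂, E₂₁ are elementary matrices.

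Let r,s be real, with r+s=1/2 and t=rs≠0. Put
$$A=\begin{pmatrix}0&r\lambda^{-1}+s\\ r\lambda+s&0\end{pmatrix},\qquad \mu^2=-\det A=\frac14+t\,\frac{(\lambda-1)^2}{\lambda}.$$
Then D = Sym Uni(z^A) parametrises the Delaunay surface of weight 8πt. A *Delaunay immersion* is a map z↦D(τz), for some r,s and τ∈ℂ\*, followed by a rigid motion. The case r>s is called *spherical*, and r<s *catenoidal*.

Call a trace-free matrix Y(λ) *admissible* if Y₁₁, λY₁₂ and Y₂₁ are holomorphic near |λ|≤1. *End data* consist of:

* a potential ξ = A dz/z + R(z,λ)dz, with R admissible and holomorphic for z near {|z|≤ε₀};
* an SL₂(ℂ)-valued solution of dΦ=Φξ on the universal cover of 0<|z|≤ε₀, holomorphic in λ near the unit circle, whose monodromy is unitary on that circle.

The associated surface of mean curvature one is f = Sym Uni Φ; see [DPW].

### Known results

For a fixed weight, Kilian, Rossman and Schmitt proved that such ends are C^∞-asymptotic to Delaunay surfaces, with exponential convergence and embeddedness for unduloids. See [KRS, Theorem 3.5] for their precise hypotheses.

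The best result uniform in t that I know is the main theorem of Raujouan [R1]. It concerns families satisfying

**(R)** R_t is C² in (t,z,λ), R₀=0, Φ_t is continuous in t, and Φ₀(1,λ)=I.

For each α<1 it gives |f_t−f_t^D| ≤ C_α|t||z|^α on a uniform disc, where f_t^D is a Delaunay immersion. It also gives uniform embeddedness for small t>0, and the limit axis. Certain other special values of Φ₀(1,λ) are allowed in [R1, §2] and by Traizet [T2]. The hyperbolic analogue [R2] has the same range α<1.

In the PDE theory it is well known that decay towards a fixed Delaunay surface is governed by the indicial roots of its Jacobi operator. It is also known that the root of angular mode 2 tends to 2 as t→0 [MP, MPP]. So the identity of the exponent γ below is expected. The new points are the uniform estimates at the optimal exponents, the exponents 3/2 and 5/3, the weaker hypotheses, and the exact rate for DPW ends of every weight.

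### Results

Let n be the least integer ≥2 with n²>1−16t. Thus n=2 for t>−3/16. Define
$$\gamma(t)=n\sqrt{(n^2-1)(n^2-1+16t)}\;
\frac{\displaystyle\int_0^{u_0}\frac{du}{(n^2-u^2)\sqrt{(1-u^2)(1-16t-u^2)}}}{\displaystyle\int_0^{u_0}\frac{du}{\sqrt{(1-u^2)(1-16t-u^2)}}},\tag{1}$$
where u₀=min(1,√(1−16t)), and set γ(1/16)=√3. We will see that 0<γ<n and
$$\gamma(t)=2-\frac{\log3+o(1)}{\log(1/|t|)}\qquad(t\to0).\tag{2}$$
Let p₁ be the value at λ=0 of tr(A·R(0,λ))/(2μ²).

**Theorem 1 (uniform estimates).** Given ε₀,K>0, there are T,ε,δ₀,C>0 with the following property. Consider end data and a number δ such that
$$0<|t|\le T,\qquad |t|\le\delta\le K|r|,\qquad |R(z,\lambda)|\le\delta,\qquad|\Phi(\varepsilon_0,\lambda)|\le K$$
for |z|≤ε₀ and |λ|=1. Put j=2 in the spherical case and j=3 in the catenoidal case.

Then there are a Delaunay immersion f^D of weight 8πt, a smooth map h̃ on 0<|z|<ε, and a univalent map h on |z|<ε, both maps within C|z|² of the identity, such that on 0<|z|<ε:

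* **(a)** |f(z)−f^D(h̃(z))| ≤ Cδ|z|^{γ(t)};
* **(b)** |f(z)−f^D(h(z))| ≤ Cδ|z|^{2−1/j};
* **(c)** |f(z)−f^D(z)| ≤ C(δ+|p₁|)|z|;
* **(d)** if t>0 and δ≤δ₀, then f is an embedding.

No family is involved, and the frame need only be bounded. In the spherical case R need not tend to 0 with t.

Under (R) we may take δ=O(|t|). Moreover p₁ is the quantity p_t of [R1, §3.2], which is shown there to vanish at t=0. It is C¹ in t because R_t is C², so p₁=O(t). Hence, **under Raujouan's hypotheses, his estimate holds with α=1, and the distance from f_t(z) to the Delaunay surface is at most C|t||z|^{γ(t)}.** In particular that distance is at most C|t||z|^α for any α<2 and all small t. By Lemma 4(ii), f^D is his Delaunay immersion, so his description of the limit axis is unchanged.

**Theorem 2 (every weight).** For any end data there are a Delaunay immersion f^D of weight 8πt and a holomorphic germ h(z)=z+O(z²) such that f−f^D∘h is O(|z|^{γ(t)}). The same holds for all its derivatives with respect to log|z| and arg z. The constants depend on the data.

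**Theorem 3 (optimality).**

1. For every r,s there are end data such that f−f̃∘h̃ is not o(|z|^{γ(t)}), for any Delaunay immersion f̃ and any map h̃ with h̃(z)/z→1.
2. For j=2 and for j=3 there is a family satisfying (R) with the following property. Suppose |f_t−f̃_t∘h_t| ≤ Ct|z|^α on a fixed punctured disc for all small t>0, where the f̃_t are Delaunay immersions and the h_t are univalent on that disc and fix 0. Then α≤2−1/j.
3. There are families satisfying (R) for which f_t−f̃ is not o(|z|) for any Delaunay immersion f̃.

### Method

We follow [KRS, R1] in simplifying the Frobenius form of Φ by gauges and changes of coordinate. We also use Traizet's idea of λ-dependent changes of coordinate [T1]. The main new step is to factorise on a circle inside the unit disc. The leading term of the surface then comes from two residues, one at λ=0 and one at the outermost interior resonance point, and we compute both exactly.

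We write ≲ and ≍ for inequalities up to constant factors. In the *uniform setting*, meaning under the hypotheses of Theorem 1, all implied constants depend only on ε₀ and K, and we decrease T and ε as needed. Otherwise the constants may depend on the data.

## 2. The Delaunay frame

Write w=e^ζ, ζ=x+iy, and let w^A=FB be the Iwasawa decomposition. Differentials are taken with respect to ζ. We first recall the standard description of F and B; compare [KRS, §1].

Since e^{iyA} is unitary, B depends only on x and λ. Put ρ=B₁₁(x,0). The loop L=BAB⁻¹=F⁻¹AF is Hermitian on the circle, has polar part rρ²λ⁻¹E₁₂, and has determinant −μ². Therefore
$$L=\begin{pmatrix}c&a\lambda^{-1}+b\\a\lambda+b&-c\end{pmatrix},\qquad a=r\rho^2,\quad ab=t,\quad c^2+(a+b)^2=\tfrac14,$$
with a,b,c real functions of x, equal to r,s,0 at x=0. Split L=F⁻¹F_x+B′B⁻¹ into its unitary and positive parts, and use L′=[B′B⁻¹,L]. This gives
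$$B'=\begin{pmatrix}c&2b\\2a\lambda&-c\end{pmatrix}B,\qquad a'=2ca,\quad b'=-2cb,\quad c'=2(b^2-a^2).\tag{3}$$
So B is entire in λ, and |a′|≤|a|. The functions a,b,c are periodic, of period 2ℓ say, and |a| oscillates between |r| and |s|. If r=s they are constant, and ℓ is arbitrary.

Suppose a frame has Iwasawa factors F̂, B̂, and its potential has polar part r̂λ⁻¹E₁₂dζ. Then F̂⁻¹dF̂ is skew-Hermitian with polar part B̂₁₁(0)²r̂λ⁻¹E₁₂dζ. So its surface has differential
$$u\longmapsto-i\hat B_{11}(0)^2\,\hat F(1)\big(\hat ruE_{12}+\overline{\hat ru}E_{21}\big)\hat F(1)^{-1}.\tag{4}$$
In particular |dD(u)|=2|a||u|. Since F⁻¹dF is bounded at λ=1,
$$D(we^u)=D(w)+dD(u)+O(|a||u|^2)\qquad(|u|\le1),\tag{5}$$
uniformly for bounded t. The unit normal of D is N=−(i/2)F(1)diag(1,−1)F(1)⁻¹.

The map D is a conformal surface of revolution with rotation angle y. Its radius is therefore 2|a|, and its height has x-derivative ±4a(a+b)=±4(a²+t).

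**Lemma 4.**

(i) There are absolute constants d₀∈(0,1) and c₀>0 with the following property for t>0. Let d be the distance between ζ and ζ̃ in ℂ/2πiℤ, and let a, ã be the values of a at these points. Then
$$|D(e^\zeta)-D(e^{\tilde\zeta})|\ge\begin{cases}a\,d&\text{if }d\le d_0,\\ c_0(t+a^2+\tilde a^2)&\text{if }d\ge d_0.\end{cases}$$

(ii) Two Delaunay immersions whose difference tends to 0 at z=0 are equal.

*Proof.* (i) The first case follows from (5). In the second case, suppose first that the x-coordinates differ by at least d₀/2. Then the heights differ by the required amount, because |a′|≤a. Otherwise the angles differ by at least d₀/2, and the distance is ≳max(a,ã). This suffices, because t≤a≤1.

(ii) On each ray, the difference is a linear function of x plus two periodic functions. The linear part must be constant, and an almost periodic function tending to 0 vanishes. ∎

### The resonance point

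Put 𝓛_m = ad A + m for m≥1. Its determinant is m²(m²−4μ²). It vanishes where λ+1/λ=2+(m²−1)/(4t), and we call such λ *resonant*.

For m<n these points lie on the unit circle. For m≥n they form a real reciprocal pair with the sign of t, and the modulus of the inner one decreases with m. Let ν be the inner one for m=n. Then tν>0 and
$$\kappa:=t(\nu^{-1}-\nu)=\tfrac14\sqrt{(n^2-1)(n^2-1+16t)}.$$
Define
$$\mathcal E(x)=\begin{pmatrix}\frac n2+c&\frac a\nu+b\\[2pt]-(a\nu+b)\frac{n+2c}{n-2c}&-\frac n2-c\end{pmatrix},\qquad \omega=\frac{8n(b^2+t\nu)}{n^2-4c^2}>0,\qquad\chi(x)=\exp\int_x^0\omega.$$

**Lemma 5.** Let x≤0.

(i) 𝓔(0) spans ker 𝓛_n at λ=ν, and B(x,ν)𝓔(0)B(x,ν)⁻¹=χ(x)𝓔(x).

(ii) The mean of ω is n−γ. Hence 0<γ<n and χ≍|w|^{γ−n}.

(iii) |B|²≲|w|^{γ−n} for |λ|≤|ν|.

(iv) |B|²≤|w|^{−m₀} for |λ|≤1, where m₀=max(1,√(1−16t)).

*Proof.* (i) At λ=ν we have
$$\tfrac{n^2}4-c^2=L_{12}L_{21}=a^2+b^2+t(\nu+\nu^{-1}).\tag{6}$$
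Multiplying out gives L𝓔=−(n/2)𝓔 and 𝓔L=(n/2)𝓔. So 𝓔 spans the one-dimensional (−n)-eigenspace of ad L. Hence W=B𝓔(0)B⁻¹ equals χ̃𝓔 for a scalar function χ̃ with χ̃(0)=1.

By (3), W₁₁′=2bW₂₁−2aνW₁₂. That is,
$$\Big(\frac n2+c\Big)\frac{\tilde\chi'}{\tilde\chi}+2(b^2-a^2)=-2(b^2+t\nu)\frac{n+2c}{n-2c}-2(a^2+t\nu).$$
This simplifies to χ̃′=−ωχ̃.

(ii) By (3) and (6),
$$n-\omega=\frac{4n\kappa-2nc'}{n^2-4c^2}.$$
The term containing c′ has mean zero. The function u=2c satisfies u′²=16(a+b)²(a−b)²=(1−u²)(1−16t−u²). Changing variable to u gives (1).

(iii) The two eigenlines of L(x,ν) are periodic in x, hence uniformly transverse. The matrix B(x,ν) has determinant 1 and maps the eigenlines of A(ν) to them. By (i) it stretches them by factors comparable to χ^{1/2} and χ^{−1/2}. Thus |B(x,ν)|²≍χ.

Now B̃=diag(ρ⁻¹,ρ)B satisfies
$$\tilde B'=(2s\rho^{-4}E_{12}+2r\rho^4\lambda E_{21})\tilde B,\qquad\tilde B|_{x=0}=I.$$
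By its Picard series, each entry of B̃ is 1, −s or −rλ times a power series in tλ with non-negative coefficients. Since tν>0, each entry has its largest modulus on |λ|≤|ν| at λ=ν.

(iv) On the unit circle, |B|=|w^A|≤|w|^{−m₀/2}. Apply the maximum principle. ∎

**Lemma 6.** For small t the following hold with absolute constants.

(i) |ν|≍|t| and e^{−ℓ}≍|t|. If |a| is maximal at x₁ and |x−x₁|≤ℓ, then
$$|a(x)|\asymp e^{-|x-x_1|},\qquad\omega(x)\asymp t^2e^{2|x-x_1|}.$$

(ii) The integral of ω over a period tends to log 9 as t→0. Consequently (2) holds, χ≍|w|^{γ−2}, and |t|^γ≍t².

*Proof.* (i) The resonance equation gives ν∼4t/3. Let a₊>a₋ be the numbers |r|,|s|. Then 2a₊=1+O(t), a₋≍|t|, and a′²=4(a₊²−a²)(a²−a₋²). Hence
$$|x-x_1|=\frac1{2a_+}\int_{|a|}^{a_+}\frac{du}{u\sqrt{(1-u^2/a_+^2)(1-a_-^2/u^2)}}=\log\frac1{|a|}+O(1).$$
This gives the claims on a and ℓ. Also ω≍b²=t²/a², because 0<tν≲t²≤b².

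(ii) Centre the period at a maximum of |b|. By continuous dependence in (3), 2|b|→sech x and 2c→tanh x. By (i), ω≲e^{−2|x|} on this period. Dominated convergence gives the limit
$$\int_{\mathbb R}\frac{4\operatorname{sech}^2x}{4-\tanh^2x}\,dx=\log9.$$
So 2ℓ(2−γ)→log 9, and the remaining claims follow. ∎

## 3. A normal form

Let 𝔤₊ be the space of trace-free matrices holomorphic near |λ|≤1 and upper triangular at λ=0. Note that λA∈𝔤₊. A *gauge* is an SL₂(ℂ)-valued map with the same two properties, also holomorphic in z near 0.

Multiplying a frame on the right by a gauge preserves its surface and the admissibility of its potential. Multiplying on the left by a unitary loop moves the surface rigidly. Put 𝒜={1/4≤|λ|≤3/4}.

**Lemma 7.** Let Y be admissible and φ=tr(AY)/(2μ²). Then
$$\mathcal L_m^{-1}Y=\frac\varphi mA+\frac{m(Y-\varphi A)-[A,Y]}{m^2-4\mu^2}.\tag{7}$$
Near λ=0 this equals pA+g, where p=φ(0)/m, and g is holomorphic and upper triangular at 0.

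*Proof.* The matrix Y−φA anticommutes with A, so (ad A)² multiplies it by 4μ². This gives (7).

Since λμ²→t≠0, the function φ is holomorphic at 0, and 1/(m²−4μ²)=O(λ). Finally, λA, λY and λ[A,Y] are holomorphic and upper triangular at 0. ∎

**Proposition 8.** For any end data there are a unitary loop U, a gauge G and a coordinate w=τz+O(z²), with τ>0, such that
$$\Phi=U\,w^AQ(w)\,G,\qquad Q=I+w^nQ_n+O(w^{n+1}).$$
Here Q is holomorphic for small w and λ near {|ν|<|λ|≤1}, and 𝓛_nQ_n is admissible.

In the uniform setting, w=τz/(1−p₁z) with τ≍1 and |p₁|≲1. The factorisation then holds on a uniform disc, on which |Q−I|≲δ for λ∈𝒜.

*Proof.* **Step 1: resonances on the circle are removable.** This step adapts [R1, §3.1].

Write R=ΣR_mz^m. For non-resonant λ, the Frobenius method gives a solution z^AP, where P=ΣP_mz^m is holomorphic on |z|≤ε₀, det P=1, and
$$P_0=I,\qquad\mathcal L_mP_m=\sum_{l<m}P_lR_{m-1-l}.\tag{8}$$
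Near the unit circle write Φ=Mz^AP.

For non-resonant λ on the circle put H=M†M. The monodromy Me^{2πiA}M⁻¹ is unitary, so H commutes with e^{2πiA}, and hence with A. Thus
$$H^{1/2}P(z)=z^{-A}\,(MH^{-1/2})^{-1}\,\Phi(z),$$
and the middle factor is unitary. By Grönwall's inequality the right side is bounded on |z|=ε₀, independently of λ. By the maximum principle, H^{1/2}P is bounded on the disc.

Setting z=0 bounds H^{1/2}. This also bounds its inverse, since its determinant is 1. So M and P are bounded on the unit circle. In the uniform setting these bounds are uniform.

Each P_m is meromorphic in λ, so it has no pole on the circle. By the maximum principle in λ, the series for P converges across the resonant points of the circle. Hence P is holomorphic for λ near {|ν|<|λ|≤1}, and M is holomorphic near the circle.

**Step 2: removing the terms of order less than n.** Suppose P=I+z^mP_m+… with m<n. By (8), P_m=𝓛_m⁻¹Y with Y admissible. It has no pole on the circle, and 𝓛_m is invertible for 0<|λ|<1. So Lemma 7 gives P_m=pA+g with g∈𝔤₊.

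With u=z·exp(pz^m) we have
$$z^AP=u^A\,\big(e^{-pz^mA}Pe^{-z^mg}\big)\,e^{z^mg}.$$
The bracket is I+O(u^{m+1}), and the last factor is a gauge. After finitely many such steps,
$$z^AP=u^A\tilde P(u)\,\tilde G,\qquad u=z+O(z^2),\quad\tilde P=I+O(u^n),\tag{9}$$
with G̃ a gauge.

**Step 2′: the uniform version of Step 2.** Here n=2, and we need in addition P̃−I=O(δ) on 𝒜.

Conjugation by E₁₂+λE₂₁ exchanges r and s. It preserves admissibility, gauges and p₁, and changes norms on 𝒜 by bounded factors. So we may assume r>s.

As in Step 2, P₁∈p₁A+𝔤₊. By Step 1 and the maximum principle, λP₁ is uniformly bounded on the closed unit disc. Therefore so is
$$\beta(\lambda)=-\lambda(P_1)_{12}/r,\qquad\text{and }\beta(0)=-p_1.$$
Likewise |R|≲δ on 𝒜. There |𝓛_m⁻¹|≲1/m for m≥2. Induction in (8) gives |P_m|≤δC^m on 𝒜 for m≥2.

Put
$$A_0=\frac12\begin{pmatrix}0&\lambda^{-1}\\\lambda&0\end{pmatrix},\qquad E_0=\frac12\begin{pmatrix}-1&-\lambda^{-1}\\\lambda&1\end{pmatrix}.$$
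On 𝒜 we have A=A₀+O(t), so (ad A₀+1)P₁=O(δ). The kernel of ad A₀+1 is ℂE₀, so P₁ is within O(δ) of a multiple of E₀. Comparing (1,2) entries gives P₁=βE₀+O(δ). Hence, on a uniform disc and for λ∈𝒜,
$$P=I+\beta zE_0+O(\delta).$$

Consider the following λ-dependent version of the gauge in [R1, §2]:
$$\Gamma=(1+\beta z)^{-1/2}\begin{pmatrix}1&0\\\lambda\beta z&1+\beta z\end{pmatrix},\qquad\text{and put }\Theta=(1+\beta z)^{-A}\,\Gamma.$$
Direct multiplication gives (1+βz)^{−A₀}Γ=I+βzE₀. Therefore P−Θ=O(δ) on 𝒜.

Let g be the z-derivative of P−Θ at 0. By Cauchy's estimate, g=O(δ) on 𝒜. Also g∈(p₁+β)A+𝔤₊=𝔤₊, because p₁+β vanishes at λ=0. The matrix P̂=Θ⁻¹Pe^{−zg} is thus I+O(δz²) on 𝒜.

Put
$$u=\frac z{1-p_1z},\qquad G_1=\Big(\frac{1+\beta(0)z}{1+\beta z}\Big)^{A}\,\Gamma.$$
Then G₁ is a uniformly bounded gauge, and z^AΘ=u^AG₁. So (9) holds with P̃=G₁P̂G₁⁻¹ and G̃=G₁e^{zg}.

**Step 3: removing M.** On the circle, ½ log H is analytic, Hermitian and trace-free, and commutes with A. So it equals ψA with ψ real.

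If r≠s, then A never vanishes and ψ is analytic. Choose ψ₊ holomorphic near the closed disc, with Re ψ₊=ψ on the circle and ψ₊(0) real.

If r=s, then ψ may have a simple pole at λ=−1, where A vanishes. Subtract a real multiple of i(λ−1)/(λ+1), which is real on the circle, to remove the pole. Construct ψ₊ for the remainder, add the subtracted term back, and add an imaginary constant to make ψ₊(0) real.

In both cases λψ₊A is holomorphic near the closed disc. Put
$$U=Me^{-\psi_+A},\qquad\tau=e^{\psi_+(0)},\qquad G_0=e^{(\psi_+-\psi_+(0))A}.$$
Then U is unitary and G₀ is a gauge. The proposition holds with w=τu, Q=G₀P̃G₀⁻¹ and G=G₀G̃. The potential of w^AQ is admissible, and its coefficient of w^{n−1}dw is 𝓛_nQ_n.

In the uniform setting ψ is bounded, by Step 1. The Schwarz integral formula then bounds ψ₊ on |λ|≤3/4. So τ≍1, and G₀ is bounded on 𝒜. ∎

From now on let f̂=Sym Uni(w^AQ). Then f(z)=𝓘(f̂(w)), where 𝓘 is the rigid motion defined by U. We set f^D(z)=𝓘(D(τz)).

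## 4. The leading term

Fix σ∈(0,1). For Z=ΣZ_mλ^m put ‖Z‖=Σ|Z_m|σ^m and Z₋=Σ_{m<0}Z_mλ^m. This is a Banach algebra norm. It is controlled by the supremum of |Z| on any fixed annulus around |λ|=σ. Put S(Z)=−∂_λZ₋(1), so that |S(Z)|≲‖Z‖.

**Lemma 9.** Let X=I+Z be SL₂(ℂ)-valued and holomorphic near σ≤|λ|≤1, with ‖Z‖ sufficiently small. Then
$$\operatorname{Sym}\operatorname{Uni}X=-i\big(S(Z)+S(Z)^\dagger\big)+O(\|Z\|^2).$$
Moreover (Uni X)(1) and (Pos X)(0) are I+O(‖Z‖). The constants depend only on σ.

No bound for X on the unit circle is required.

*Proof.* We use the classical Birkhoff factorisation near the identity. A Neumann series solves V+(VZ)₋=−Z₋, with V containing only negative powers and V=−Z₋+O(‖Z‖²).

Then X₊=(I+V)X has no negative powers. So it is holomorphic near the closed unit disc, and X₊(0)=I+O(‖Z‖). The function det X₊=det(I+V) is entire and tends to 1 at infinity, so it equals 1. Thus X=X₋X₊, where
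$$X_-=(I+V)^{-1}=I+Z_-+O(\|Z\|^2).$$

Only non-positive powers occur here, so this estimate holds in the norm Σ|Z_m|σ^{−|m|}. For that norm, Iwasawa decomposition is a smooth map of Banach manifolds [T2, appendix]. Its differential at I sends Z₋ to (Z₋−Z₋†, Z₋†), where † is taken on the unit circle. Hence
$$\operatorname{Uni}X_-=I+Z_--Z_-^\dagger+O(\|Z\|^2),\qquad\operatorname{Pos}X_-=I+O(\|Z\|).$$

Finally Uni X=(Uni X₋)U₀, where the constant U₀=I+O(‖Z‖) is the unitary factor in the QR decomposition of (Pos X₋)(0)X₊(0). This constant does not affect Sym. The claims follow. ∎

Take σ>|ν| and X=BQB⁻¹=I+Z. Then w^AQ=FXB, so
$$\hat f-D=F(1)\,(\operatorname{Sym}\operatorname{Uni}X)\,F(1)^{-1}.$$
In particular f̂ is single-valued. The leading part of Z is Z⁰=w^nBQ_nB⁻¹.

By Lemma 7, the only poles of Q_n in the unit disc are 0 and ν. Near 0, Q_n=pA+g with g holomorphic. The pole at ν is at most simple, and its residue lies in ker 𝓛_n. Define k∈ℂ by
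$$\operatorname{Res}_\nu Q_n=(1-\nu)^2k\,\mathcal E(0).$$
The negative part of Z⁰ is the sum of its principal parts at 0 and ν. By Lemma 5(i),
$$Z^0_-=w^n\Big(\frac{pa}{\lambda}E_{12}+\frac{(1-\nu)^2k\chi}{\lambda-\nu}\mathcal E\Big),\qquad S(Z^0)=w^n\big(paE_{12}+k\chi\mathcal E\big).\tag{10}$$

Now apply Lemma 9. By (4), the terms of S(Z⁰) proportional to aE₁₂, including the term a/ν of 𝓔₁₂, give a tangent vector. Whenever ‖Z‖ is small, we obtain
$$\hat f=D+dD(v)+J+O\big(\|Z\|^2+\|Z-Z^0\|\big),\qquad v=w^n\Big(p+\frac k\nu\chi\Big).\tag{11}$$
Here J is the contribution of kw^nχ·(𝓔−aν⁻¹E₁₂). It satisfies
$$|J|\lesssim|k||w|^\gamma,\qquad\langle J,N\rangle=2(n+2c)\,\chi\operatorname{Re}(kw^n).\tag{12}$$
The bound on J is uniform for small t, by Lemma 6.

The normal component in (12) is a Jacobi field of angular mode n. It is a form of Hermite's classical solution of the Lamé equation, and γ is the corresponding indicial root. We do not use these facts.

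Let r̂λ⁻¹E₁₂dζ be the polar part of the potential of w^AQ. By (4) and Lemma 9,
$$|d\hat f-dD|\lesssim|a|\big(\|Z\|+|\hat r/r-1|\big).\tag{13}$$
That potential is (Q⁻¹AQ+wQ⁻¹∂_wQ)dζ. So r̂−r=O(w^n), and r̂−r=O(δw²) in the uniform setting.

### Proof of Theorem 2

Choose 0<θ<min(1,γ/2). By Lemma 5(iii), (iv) and the three circles theorem, there is σ′∈(|ν|,1) such that |B|²≲|w|^{γ−n−θ} for |λ|≤σ′. Take σ∈(|ν|,σ′). Since |B⁻¹|=|B|,
$$\|Z\|\lesssim|w|^{\gamma-\theta},\qquad\|Z-Z^0\|\lesssim|w|^{\gamma+1-\theta}.$$
So (11) becomes
$$\hat f=D+dD(v)+J+o(|w|^\gamma).\tag{14}$$
As v=O(|w|^γ), we get f̂−D=O(|w|^γ). This is the required estimate, with h=w/τ.

By (13), df̂ is bounded. Both f̂ and D satisfy the same equation Δf=±2f_x×f_y. Interior elliptic estimates therefore bound all their derivatives of positive order. Their difference e satisfies the linear system
$$\Delta e=\pm2(e_x\times\hat f_y+D_x\times e_y).$$
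Interior estimates for this system show that every derivative of e is O(|w|^γ). ∎

## 5. Proof of Theorem 1

We work in the uniform setting, with σ=1/2 and |ν|<1/4.

**The error term.** Proposition 8, Cauchy's estimates and Lemma 5(iv) give
$$\|Z\|\lesssim\delta|w|^{2-m_0},\qquad\|Z-Z^0\|\lesssim\delta|w|^{3-m_0},\qquad m_0\le1+8|t|.$$
So the error in (11) is ≲δ|w|^{2−16|t|}. By (2), this is at most δ|w|^γ.

At w=1, (10) reads S(Q₂)=prE₁₂+k𝓔(0), and this matrix is O(δ). Its first row gives
$$|k|\lesssim\delta,\qquad|p+k/\nu|\lesssim\delta/|r|.\tag{15}$$
Hence
$$\hat f=D+dD(v)+O(\delta|w|^\gamma).\tag{16}$$

**The tangential term.** The first two maxima of |a| in x≤0 are at x₁=−(j−2)ℓ and x₂=−jℓ. By Lemma 6, e^{x₁}≍|t|^{j−2} and e^{x₂}≍|t|^j. Write
$$v=qw^2+v_1,\qquad q=p+\frac k\nu\chi(x_1),\qquad v_1=\frac k\nu\,w^2\big(\chi(x)-\chi(x_1)\big).$$

If j=2, then χ(x₁)=1. If j=3, then |r|≍|t|≍|ν|. In both cases (15) gives |q|≲δ/|r|≲1. Since |a′|≤|a|, we have |a|≤|r|/|w|. Therefore
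$$|a||qw^2|\lesssim\delta|w|,\qquad|a||qw^2|^2\lesssim\delta|w|^3.\tag{17}$$

Next we claim that
$$|a(x)|\,|\chi(x)-\chi(x_1)|\lesssim t^2e^{|x-x_1|}\qquad(x_2\le x\le0).$$
Indeed χ≍1 on this interval. For |x−x₁|≤ℓ, integrate χ′=−ωχ and use Lemma 6(i). For x₂≤x≤x₁−ℓ, use |a|≍e^{−(x−x₂)}≍t²e^{|x−x₁|}.

Combining the claim with |k/ν|≲δ/|t| and χ≍|w|^{γ−2}, we get
$$|av_1|\lesssim\begin{cases}\delta|w|^2&\text{if }x_1-\ell\le x\le0,\\ \delta|t|^{j-1}|w|&\text{if }x_2\le x\le x_1,\\ \delta|w|^\gamma/|t|&\text{if }x\le x_2.\end{cases}\tag{18}$$
It follows that, for all x≤0,
$$|av_1|\lesssim\delta|w|^{2-1/j},\qquad|v_1|\lesssim|w|.\tag{19}$$

For the first bound, use |t|≲|w|^{1/j} in the second line of (18). In the third line use |w|^{γ−2+1/j}≲|t|^{j(γ−2)+1}≍|t|.

For the second bound, suppose first that j=3. Then |k/ν|≲1, so |v₁|≲|w|^γ. If j=2, the last two lines of (18) give |av₁|≲|t||w|, and |a|≥|t|.

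**Proof of (a).** By (17) and (19), |v|≲|w| and |a||v|²≲δ|w|². So (5) and (16) give f̂=D(we^v)+O(δ|w|^γ). Take h̃=we^v/τ.

**Proof of (b).** By (5), (16) and (17),
$$\hat f=D(we^{qw^2})+dD(v_1)+O(\delta|w|^\gamma).\tag{20}$$
Take h=we^{qw²}/τ and apply (19). Since p₁, q and τ^{±1} are bounded, h is univalent on a uniform disc.

**Proof of (c).** We have log(h/z)=qw²−log(1−p₁z). By (17), |f^D∘h−f^D|≲(δ+|p₁|)|z|. Now use (b).

**Proof of (d).** Let t>0. We first show that
$$|\hat f-D|\lesssim(\delta+|w|)(t+a^2).\tag{21}$$
If j=3, then δ≲t, and (16), (17) and (19) give |f̂−D|≲t|w|.

If j=2, then |q|≲δ. For x≥−ℓ we have |w|^γ≍|w|²≍a², so (16) and (18) give |f̂−D|≲δa². For x≤−ℓ, (16) and (19) give |f̂−D|≲δ|w|^{3/2}≲δt. This proves (21).

Also, (13) and δ≤K|r| give
$$|d\hat f-dD|\lesssim a|w|^{1/2}.\tag{22}$$
So f̂ is an immersion when ε is small.

Take two distinct points of the half-cylinder, at distance d. If d≤d₀, then by (22) the map f̂−D changes between them by O(ε^{1/2}ad). If d≥d₀, then by (21) it changes by O((δ₀+ε)(t+a²+ã²)). For small ε and δ₀, both amounts are less than the lower bounds in Lemma 4(i). So f̂ is injective.

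The same holds on a slightly larger closed half-cylinder. There f̂ is proper, because D is proper and f̂−D is bounded. Hence f is an embedding. ∎

## 6. Proof of Theorem 3

For parts 1 and 2 take a small ε₀ and
$$R=t\,z^{n-1}\big(\lambda^{-1}E_{12}-E_{21}\big),\qquad\Phi=z^AP,$$
where P is the solution of (8) that is a power series in z^n. Only 𝓛_n, 𝓛_{2n}, … have to be inverted, so P is holomorphic near the unit circle. The monodromy is e^{2πiA}, which is unitary. Near t=0 these inverses are continuous in t and uniformly bounded, and P=I at t=0. So the family satisfies (R).

This frame is already in normal form, with w=z, Q=P and f^D=D. By (7),
$$(Q_n)_{11}=\frac{t(1+\lambda^{-1})}{2(n^2-4\mu^2)},\qquad\operatorname{Res}_\nu(Q_n)_{11}=\frac{t(1+\nu)}{8\kappa}.$$
So k≠0 for every t, and |k|≍|t| for small t.

**Part 1.** Suppose f−f̃∘h̃=o(|z|^γ). Then f̃−D→0, so f̃=D by Lemma 4(ii).

Write h̃=ze^g with g→0. By (14), D(ze^g)−D(z)=O(|z|^γ), so (5) gives g=O(|z|^γ). By (5) again, the normal component of D(ze^g)−D(z) is O(|z|^{2γ}). Hence ⟨f−D,N⟩=o(|z|^γ). This contradicts (12) and (14), because k≠0.

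**Part 2.** Suppose the estimate holds with α>2−1/j. Absorbing a constant into f̃_t, we may assume h_t′(0)=1. Then f̃_t=D, as in Part 1.

Write h_t=z·exp(qz²+g), with q as in Section 5, g holomorphic and g(0)=0. The assumed estimate and Theorem 1(b) give
$$\big|D(ze^{qz^2+g})-D(ze^{qz^2})\big|\lesssim t|z|^{3/2}.$$
On a small fixed disc |z|≤ε₁, the left side is less than c₀t. By Lemma 4(i) and continuity, |g|<d₀ there. The same lemma then gives
$$a|g|\lesssim t|z|^{3/2}.$$

Since a≥t, this forces g′(0)=0. On the circle |z|=ε₁e^{x₁} we have a≍1, so |g/z²|≲te^{−x₁/2}≲t^{1/2}. By the maximum principle, |g|≲t^{1/2}|z|² inside that circle.

Now take |z|=e^{x₂}≍t^j. There a≍1 and |z|^γ≍|z|². Also χ(x₂)−χ(x₁)≍1, by Lemma 6(ii). Since |k/ν|≍1, we get |dD(v₁)|≍|z|². By (20), for some fixed c₁>0,
$$|f_t-D\circ h_t|\ge\big(c_1-O(t^{1/2})\big)|z|^2.$$
Thus t^{2j}≲t^{1+jα} as t→0. This gives α≤2−1/j, a contradiction.

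**Part 3.** Take Φ_t=(ze^{tz})^A, so that R_t=tA. This family satisfies (R), and f_t(z)=D(ze^{tz}). By Lemma 4(ii), the only possible asymptotic Delaunay immersion is D. By (5), |f_t−D|∼2|a||t||z| as z→0, and |a| is bounded below for fixed t≠0. ∎

## References

[DPW] J. Dorfmeister, F. Pedit, H. Wu, *Weierstrass type representation of harmonic maps into symmetric spaces*, Comm. Anal. Geom. 6 (1998), 633–668.

[KRS] M. Kilian, W. Rossman, N. Schmitt, *Delaunay ends of constant mean curvature surfaces*, Compos. Math. 144 (2008), 186–220.

[MP] R. Mazzeo, F. Pacard, *Constant mean curvature surfaces with Delaunay ends*, Comm. Anal. Geom. 9 (2001); arXiv:math/9807039.

[MPP] R. Mazzeo, F. Pacard, D. Pollack, *The conformal theory of Alexandrov embedded constant mean curvature surfaces in ℝ³*, arXiv:math/0110099.

[R1] T. Raujouan, *On Delaunay ends in the DPW method*, Indiana Univ. Math. J. 69 (2020), 2365–2393; arXiv:1710.00768.

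[R2] T. Raujouan, *Constant mean curvature n-noids in hyperbolic space*, arXiv:1905.09096.

[T1] M. Traizet, *Construction of constant mean curvature n-noids using the DPW method*, arXiv:1709.00924.

[T2] M. Traizet, *Gluing Delaunay ends to minimal n-noids using the DPW method*, Math. Ann. 377 (2020), 1481–1508; arXiv:1710.09261.
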